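\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bs}{\backslash}
\newcommand{\il}{\int\limits}
\newcommand{\Fb}{\overline{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fY}{\mathfrak{Y}}
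\newcommand{\fX}{\mathfrak{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Unfolding of Global Integrals]
{\bf Unfolding of Global Integrals and the Dimension Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Ginzburg and Hundley attached global integrals to pairs consisting of a
unipotent orbit and a parabolic subgroup, and observed that those which unfold
to the Whittaker model satisfy a dimension equation. We unfold these integrals
all at once, on any reductive group over a number field. The result is a sum
indexed by certain semistable points of a variety attached to the integral.
For even orbits this explains the dimension equation, and shows what must be
added to it. If the variety is cut out of an irreducible one and the equation
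holds, then a single stable point with trivial stabilizer forces the integral to
be a Whittaker integral. As an application we obtain nonzero Eulerian integrals
for $G_2\times GL_3$ in $E_7$ and for $G_2\times GL_4$ in $E_8$.\\
Keywords: Rankin-Selberg method, unfolding, geometric invariant theory.\\
2020 Mathematics Subject Classification. Primary: 11F70. Secondary: 11F30, 14L24.
\end{abstract}
\tableofcontents

\section{\bf Introduction}

A Rankin-Selberg construction begins with a global integral containing a cusp
form and an Eisenstein series. Its meromorphic continuation comes from the
Eisenstein series. Its Euler product, if it has one, comes from unfolding: one
lists double cosets, discards most of them, and applies Fourier expansions to
the rest until a Whittaker function appears. This is usually done for one integral, or
one family, at a time.

Ginzburg and Hundley \cite{GH} proposed a systematic supply of candidates. Let
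$H$ be a reductive group and let $f$ be a nilpotent element of its Lie algebra.
For simplicity, assume in this introduction that $f$ is even. It determines a
unipotent group $V$, a character $\psi_V$, and a reductive group $C$ fixing
$\psi_V$, which we take to be semisimple. Let $\varphi$ belong to a cuspidal
representation $\pi$ of $C(\A)$, and let $E_\tau(\cdot,s)$ be an Eisenstein
series induced from a representation $\tau$ of the Levi part of $P=MN$. The
integral is
\begin{equation}\label{intro1}
\il_{C(F)\bs C(\A)}\ \il_{V(F)\bs V(\A)}\varphi(c)E_\tau(vc,s)\psi_V^{-1}(v)\,dv\,dc .
\end{equation}
They observed that every such integral known to unfold to the Whittaker model
of $\pi$ satisfies
\begin{equation}\label{intro2}
\dim C+\dim V=\dim\pi+\dim\tau+\dim N,
\end{equation}
where the dimension of a representation is half that of the nilpotent orbit
attached to it. This dimension equation has since guided the search for
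integral representations; see \cite{G2} and \cite{FG}. It is an empirical rule,
and the examples in \cite{GH} indicate that it is not sufficient. One would like
to know why it holds, and what must be added to it.

We answer these questions by means of geometric invariant theory. Let $\O_\tau$
be the orbit attached to $\tau$. Let $\cM$ be the variety of pairs $(\xi,gP)$
such that $\xi$ lies in the Slodowy slice at $f$ and
$\Ad(g^{-1})\xi\in\overline\O_\tau+\fn$. Let $\cZ\subset\cM$ be the locus where
the projection of $\xi$ to $\fc$ is nilpotent. The group $C$ acts on these
varieties, and the character which carries the variable $s$ defines an ample
line bundle on them. We prove the following.
\begin{enumerate}
\item[(A)] For $\re(s)$ large, \eqref{intro1} is an absolutely convergent sum
over the $C(F)$-orbits of certain semistable points of $\cZ(F)$, which we call
terminal. Each term is an explicit integral of Fourier coefficients of $\pi$
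and $\tau$. Nothing is assumed about dimensions, genericity, or the number of
double cosets. See theorem \ref{main}.
\item[(B)] Suppose that \eqref{intro2} holds and that $\cM$ is irreducible. If
$\cZ(F)$ contains one stable point with trivial stabilizer, then the sum has a
single term, and this term is a Whittaker integral. See theorem \ref{suff}.
\item[(C)] Conversely, suppose that the terminal points over $\Fb$ form a finite
nonzero number of orbits, all of the kind which occurs in (B). Then
\eqref{intro2} holds. See theorem \ref{nec}.
\end{enumerate}
By (B), one can prove that an integral is Eulerian by writing down one point,
without examining any other double coset. We do this in theorem \ref{new} for
two integrals which appear to be new. They involve a generic cusp form on $G_2$
and a cusp form on $GL_3$ or $GL_4$, with $H=E_7$ or $E_8$ respectively.
The theorems are proved for a larger class of integrals than \eqref{intro1}. It
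includes integrals with several automorphic forms and integrals in which the cusp
form lives on the larger group. Statement (A) also covers odd orbits and theta
functions.

The idea of the proof is to let a minimization problem choose the Fourier
expansions. To each pair $(\xi,gP)$ and each $t\ge0$ we attach an optimal
cocharacter of $C$. This partitions the pairs into cells, and each cell
determines a Fourier coefficient of a partial Eisenstein series. At $t=0$ the
sum over all cells is the original integrand. As $t$ grows, cells split and
merge, and each such event is a Fourier expansion. Hence the sum does not depend
on $t$. For $t$ large the unstable cells contribute zero by cuspidality.

Optimal cocharacters and the associated stratifications are due to Kempf
\cite{Ke}, Hesselink, Kirwan and Ness; see \cite{Ki}. The deformation of a
grading through critical values was applied to Fourier coefficients by Gomez,
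Gourevitch and Sahi \cite{GGS}, building on the root exchange of \cite{GRS}. It
was developed in \cite{GGKPS} into an algorithm relating different unipotent
periods. Sakellaridis and Venkatesh \cite[\S9.5]{SV} interpret unfolding as a
chain of partial Fourier transforms, and Tsiokos \cite{T} studies the unfolding of a large
class of integrals on general linear groups. The principle that a period is
governed by a Hamiltonian variety is central to \cite{BZSV}.

The paper is organized as follows. Sections \ref{s:not} and \ref{s:four} contain
notation and three lemmas on Fourier coefficients. In section \ref{s:int} we
define the integrals and state the unfolding theorem, which is proved in section
\ref{s:unf}. Section \ref{s:dim} treats the dimension equation, section
\ref{s:theta} treats theta functions, and section \ref{s:ex} contains the examples.

Two limitations should be stated. We do not compute the unramified local
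integrals, so we do not identify any $L$-function. Also, (C) is a statement about
the expansion in (A). It does not exclude Euler products which arise in other
ways, such as those of the doubling method.

\section{\bf Basic notations}\label{s:not}

Let $F$ be a number field, $\A$ its ring of adeles, and $\psi$ a nontrivial
character of $F\bs\A$. Groups and varieties are defined over $F$ and identified
with their $\Fb$-points. Lie algebras are denoted by gothic letters, and $g\xi$
means $\Ad(g)\xi$. We put $[L]=L(F)\bs L(\A)$. If $L$ is unipotent, $[L]$ has
volume one. Recall that an orbit of a unipotent group $L$ on an affine variety
is closed, and that its $F$-points, if any, form one $L(F)$-orbit. Throughout,
$G$ is a connected reductive group and $\la\,,\ra$ is a nondegenerate invariant
symmetric form on $\fg$.

\subsection{Gradings}
A {\bf cocharacter} is an element $S$ of $X_*(A)\otimes\R$, where $A$ is an
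$F$-split torus. It is integral if it lies in $X_*(A)$. It defines an
$\R$-grading $W=\bigoplus W^S_j$ on every representation $W$, and we use the
notations $W^S_{\ge j}$, $W^S_{>j}$, etc. If $L$ is a connected subgroup of $G$
normalized by $S$, then $L^S_0$, $L^S_{\ge0}$, $L^S_{>0}$, $L^S_{\ge1}$, etc.,
are the connected subgroups with the corresponding Lie algebras.

We say that $S'$ is {\bf near} $S$ if they lie in a common torus, and
$\beta(S)>j$ implies $\beta(S')>j$ for every weight $\beta$ of this torus in
$\fg$ and every $j\in\{0,\pm1\}$. This holds whenever $S'-S$ is small enough.

\subsection{Norms}
Let $W$ be a vector space with a basis, and let $|\cdot|_v$ be the usual
normalized norm on $W(F_v)$, taken to be Euclidean at infinite places. For
$w\in W(\A)$ put
$$\|w\|=\prod_v\max(1,|w_v|_v),\qquad |w|=\prod_v|w_v|_v .$$
We use $|w|$ only for adelic translates of nonzero rational vectors. Write
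$a\prec a'$ if $a\ll (a')^b$ for some constant $b$. A closed embedding in a
vector space defines $\|\cdot\|$ on the adelic points of any affine variety.
For a morphism $\iota$ we have $\|\iota(w)\|\prec\|w\|$, and for a closed embedding
also $\|w\|\prec\|\iota(w)\|$. For $b$ large, $\|w\|^{-b}$ is integrable over
$W(\A)$ and summable over $W(F)$, and $|w|^{-b}$ is summable over
$\mathbb P(W)(F)$.

\section{\bf Fourier Coefficients Attached to Gradings}\label{s:four}

Let $S$ be a cocharacter of $G$ and let $\xi\in\fg^S_{-1}(F)$. Then
$\psi_\xi(u)=\psi(\la\xi,\log u\ra)$ is a character of $[G^S_{\ge1}]$. It is
trivial on $G^S_{>1}(\A)$ and fixed by $G^S_{>0}(\A)$. For a smooth function
$\Psi$ on $G^S_{\ge1}(F)\bs G(\A)$ put
$$\cF_{S,\xi}\Psi(g)=\il_{[G^S_{\ge1}]}\Psi(ug)\psi_\xi^{-1}(u)\,du .$$
If $2S$ is the neutral element of an $\mathfrak{sl}_2$-triple containing $\xi$,
this is a Fourier coefficient attached to the orbit of $\xi$, in the sense of
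\cite[\S3]{GH}.

\begin{lemma}\label{expand}
Let $S'=S+\lambda$ be near $S$, and let $\xi'\in\fg^{S'}_{-1}(F)$. Then
$$\cF_{S',\xi'}\Psi=\sum_{\eta\in\xi'+(\fg^S_{-1}\cap\fg^\lambda_{>0})(F)}\cF_{S,\eta}\Psi .$$
If the left side vanishes identically, then so does each term on the right.
\end{lemma}
\begin{proof}
We have $\fg^{S'}_{\ge1}=\fg^S_{>1}+(\fg^S_1\cap\fg^\lambda_{\ge0})$ and
$\fg^{S'}_{-1}=\fg^S_{-1}\cap\fg^\lambda_0$. Integrate $\Psi$ over $[G^S_{>1}]$,
and expand the result along the compact abelian group $[\fg^S_1]$. The remaining
integration, over $[\fg^S_1\cap\fg^\lambda_{\ge0}]$, selects the indicated terms.
\end{proof}

\begin{lemma}\label{gauge}
Fix $n\ge0$, a compact set $K\subset G(\A)$, and a level. There are finitely many
$D_i\in U(\fg_\infty)$ such that
$$|\cF_{S,\xi}\Psi(g)|\ll\|m^{-1}\xi\|^{-n}\sum_i|\cF_{S,\xi}(D_i\Psi)(g)|$$
for all $\xi$, all $\Psi$ of the given level, and all $g=umk$ with
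$u\in G^S_{>0}(\A)$, $m\in G^S_0(\A)$, $k\in K$.
\end{lemma}
\begin{proof}
For $\zeta\in\fg^S_1(\A)$ we have
$\cF_{S,\xi}\Psi(um\exp(\zeta)k)=\psi(\la m^{-1}\xi,\zeta\ra)\cF_{S,\xi}\Psi(g)$.
Hence $\cF_{S,\xi}\Psi(g)=0$ unless the finite part of $m^{-1}\xi$ lies in a fixed
compact set. At the infinite places, differentiate in $\zeta$.
\end{proof}

The next lemma is a variant of \cite[Theorem C]{GGS}, in which a larger unipotent
group is used.

\begin{lemma}\label{support}
Let $\Psi$ be a smooth function on $[G]$. If $\cF_{S,\xi}\Psi\ne0$, then $\Psi$
has a nonzero Fourier coefficient attached to the orbit of $\xi$.
\end{lemma}
\begin{proof}
We may assume $\xi\neq0$. Complete $\xi$ to an $\mathfrak{sl}_2$-triple of homogeneous elements, with
neutral element $2S_0$. Then $\lambda=S-S_0$ centralizes the triple. Put
$S_r=S_0+r\lambda$, and let $r$ be the infimum of those $r'\in[0,1]$ for which
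$\cF_{S_{r'},\xi}\Psi\ne0$. By lemma \ref{expand}, $\cF_{S_r,\eta}\Psi\ne0$ for some
$\eta\in\xi+\mathfrak w(F)$, where $\mathfrak w=\fg^{S_r}_{-1}\cap\fg^\lambda_{>0}$.
All weights of $S_0$ on $\mathfrak w$ are negative, so $\ad\xi$ maps
$\fg^{S_r}_0\cap\fg^\lambda_{>0}$ onto $\mathfrak w$. The orbit of $\xi$ under the
corresponding unipotent group is therefore open and closed in $\xi+\mathfrak w$.
Thus $\eta$ is conjugate to $\xi$ under $G^{S_r}_0(F)$, and
$\cF_{S_r,\xi}\Psi\ne0$. If $r>0$, the last assertion of lemma \ref{expand} gives
$\cF_{S_{r'},\xi}\Psi\neq0$ for $r'$ slightly less than $r$. Hence $r=0$.
\end{proof}

\section{\bf A Class of Global Integrals}\label{s:int}

\subsection{The integrals}
Let $G=G_1\times G_2$, with $\fg_1\perp\fg_2$, and let $P=MN$ be a parabolic
subgroup containing $G_1$, so that $M=G_1\times M_2$. Fix a representation $\cR$
of $G$ and a vector $r_0\in\cR(F)$ whose line has stabilizer $P$. Let $\omega$
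be the character by which $P$ acts on $r_0$. The usual choice is
$r_0=\bigwedge^{\rm top}\fn$, for which $|\omega|=\delta_P$. If $P=G$, any
character $\omega$ is allowed.

Let $\pi$ be a unitary cuspidal representation of $G_1(\A)$. Let $\tau$ be a right
invariant space of automorphic forms on $M_2(\A)$, with a fixed exponent of
growth. Fix a nilpotent orbit $\O_\tau\subset\fm_2$, defined over $F$, whose
closure contains every orbit for which $\tau$ has a nonzero Fourier coefficient.
Let $\varphi\in\pi$, and let $\phi$ be a smooth vector in the representation of
$G_2(\A)$ induced from $\tau$, viewed as a complex valued function. For
$g=(g_1,g_2)$ put
$$\phi_s(g)=\varphi(g_1)\phi(g_2)|g^{-1}r_0|^{-s},\qquad
\Phi(g)=\sum_{\gamma\in P(F)\bs G(F)}\phi_s(\gamma g).$$
Thus $\Phi$ is the product of a cusp form and an Eisenstein series.

Let $(e,2h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg(F)$, possibly zero. We view
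$h$ as a cocharacter, so $f\in\fg^h_{-1}$. Let $C$ be a connected reductive
subgroup of $G$ which centralizes the triple and {\it acts on $\fg_1$ with finite
kernel}. Let $\fl\subset\fg^h_{1/2}$ be a $C$-stable Lagrangian subspace for the
form $\la f,[\,,]\ra$. If $f$ is even, that is, if $h$ has integer weights on
$\fg$, then $\fl=0$. Put
$$V=\exp(\fl+\fg^h_{\ge1}),\qquad \psi_V(v)=\psi(\la f,\log v\ra).$$
The integral we study is
\begin{equation}\label{int}
I=\il_{[C]}\il_{[V]}\Phi(vc)\psi_V^{-1}(v)\,dv\,dc .
\end{equation}

Integral \eqref{intro1} is the case $G=C\times H$, with $C$ embedded diagonally.
The integrals of reductive type in \cite[\S4]{GH} have $f=0$, and the dual
integrals considered there have $G=H\times C$. Suppose that $C$ contains a split torus $Z$,
central in $G$, such that $\omega|_Z=1$ and $\phi_s$ is $Z(\A)$-invariant. Then
everything below holds with $C/Z$ in place of $C$, since $C$ enters only through
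its action on $\fg$ and $\cR$ and through translation of $Z(\A)$-invariant functions.

\subsection{The varieties}
Let $\Sigma=f+\ker\ad e$ be the Slodowy slice. By \cite[Lemma 2.1]{GG}, the action
map is an isomorphism
\begin{equation}\label{slice}
V\times\Sigma\longrightarrow f+\fv^\perp .
\end{equation}
Let $Y=G/P\subset\mathbb P(\cR)$. For $y\in Y$ let $\tilde y$ be a nonzero vector
on the line $y$, rational if $y$ is, and let $P_y$ be the stabilizer of $y$. Put
$X=\Sigma\times Y$. Writing $\xi=(\xi_1,\xi_2)$, define
\begin{align*}
\cM&=\{(\xi,gP)\in X:\ \xi\perp\fc,\ \ g^{-1}\xi\in\fg_1+\overline\O_\tau+\fn\},\\
\cZ&=\{(\xi,y)\in\cM:\ \xi_1\text{ is nilpotent}\}.
\end{align*}
These are closed $C$-stable subvarieties of $X$. For \eqref{intro1}, the condition
$\xi\perp\fc$ expresses $\xi_1$ in terms of $\xi_2$, and we recover the varieties
of the introduction.

For a cocharacter $\lambda$ of $G$, let $-\mu(y,\lambda)$ be the lowest degree in
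which $\tilde y$ has a nonzero component. Let $\ini_\lambda y$ be the line spanned
by that component. By the Bruhat decomposition, if $y\in Y(F)$, then
$\ini_\lambda y$ is the unique point of $G^\lambda_{>0}(F)y$ fixed by $\lambda$.

\begin{definition}
A point $(\xi,y)\in X$ is {\bf semistable} (resp.\ {\bf stable}) if
$\mu(y,\lambda)\ge0$ (resp.\ $>0$) for every nonzero cocharacter $\lambda$ of $C$
over $\Fb$ such that $\xi\in\fg^\lambda_{\ge0}$.
\end{definition}

It suffices to test integral $\lambda$. By the Hilbert-Mumford criterion in its
relative form \cite{GHH}, these are the usual notions. In particular, a
semistable point is stable if and only if its stabilizer is finite and its orbit
is closed in the semistable locus.

For commuting cocharacters $x,x'$ of $C$, let $(x,x')$ be the trace of
$\ad x\ad x'$ on $\fg_1$, and put $|x|^2=(x,x)$. This form is positive definite by our
hypothesis on $C$. The trace of $\ad x\ad h$ on $\fg_1$ is zero, because each
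eigenspace of $x$ is a module for the triple.

From now on $x$ denotes a cocharacter of $C$ and
$$S=h+x .$$
We call $x$ {\bf admissible} for $w=(\xi,y)\in X(F)$ if $\xi\in\fg^S_{\ge-1}$.
Thus $x=0$ is always admissible. For admissible $x$ put
$\ini_xw=(\xi_{-1},\ini_Sy)$, where $\xi_{-1}$ is the component of degree $-1$.
This point belongs to
$$X^x=\{(\xi,p)\in X:\ \xi\in\fg^S_{-1},\ \ \ini_Sp=p\}.$$

\begin{definition}
A point $z=(\xi,p)\in X(F)$ is {\bf terminal} if $z\in X^x$ for some $x$ which
minimizes $\mu(p,h+x)$ among the cocharacters admissible for $z$, and which is
of least length among the minimizers.
\end{definition}

\subsection{The unfolding theorem}
For $y=\gamma^{-1}P\in Y(F)$ put $\phi_y(g)=\phi_s(\gamma g)$, so that
$\Phi=\sum_y\phi_y$. For $z=(\xi,p)\in X^x(F)$ put
$$\Phi_{S,p}=\sum_{\ini_Sy=p}\phi_y,\qquad \cF_{x,z}=\cF_{S,\xi}\Phi_{S,p}.$$
Both functions are left invariant under $G^S_{>0}(F)$. Let $C_z$ be the stabilizer
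of $z$ in $C$.

\begin{theorem}\label{main}
For $\re(s)$ large,
\begin{equation}\label{unfolded}
I=\sum_z\ \il_{C_z(F)C^x_{>0}(F)\bs C(\A)}\ \ \il_{V^S_{>0}(F)\bs V(\A)}
\cF_{x,z}(vc)\psi_V^{-1}(v)\,dv\,dc .
\end{equation}
Here $z$ runs over representatives for the $C(F)$-orbits of terminal points in
$\cZ(F)$, and $x$ is attached to $z$ as in the definition. The right side
converges absolutely. Every terminal point is semistable; in particular $I=0$ if
$\cZ(F)$ has no semistable point.
\end{theorem}

\section{\bf Unfolding}\label{s:unf}

\subsection{Optimal cocharacters}\label{ss:opt}
This subsection is also valid with $\Fb$ in place of $F$. Let $\cB$ be the vector
building of $C$. It is the set of cocharacters of $C$, where $x$ is identified
with its conjugates under $C^x_{>0}(F)$. The apartments are the spaces
$X_*(A)\otimes\R$ for maximal split tori $A$. They are permuted transitively by
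$C(F)$, any two points lie in a common apartment, and the Euclidean metrics on
the apartments define an invariant metric on $\cB$. See \cite{R}.

Admissibility of $x$ for $w=(\xi,y)$, and the number $\mu(y,h+x)$, depend only on the
image of $x$ in $\cB$. For $t\ge0$ and admissible $x$ put
$$J_t(w,x)=\tfrac12|x|^2+t\mu(y,h+x).$$
In an apartment, the admissible set is a polyhedron containing $0$, and $\mu$ is
a maximum of finitely many affine functions. Both depend only on which weights
occur in $\xi$ and $\tilde y$. Thus, up to conjugacy, {\it only finitely many
minimization problems occur} as $w$ and the apartment vary.

A {\bf cell} $[x,z]$ is a pair consisting of $x$ and $z\in X^x(F)$, up to
simultaneous conjugation by $C^x_{>0}(F)$. We say that $w$ lies in this cell if $x$
is admissible for $w$ and $\ini_xw=z$. This does not depend on the representative.

\begin{lemma}\label{opt}
\begin{enumerate}
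\item The function $J_t(w,\cdot)$ has a unique minimizer $x_t(w)\in\cB$. For fixed
$t$, these minimizers lie in finitely many $C(F)$-orbits.
\item If $w,w'$ lie in $[x,z]$ and $x_t(w)=x$, then $x_t(w')=x$.
\item The map $t\mapsto x_t(w)$ is Lipschitz, uniformly in $w$.
\item Given $\rho>0$, the following holds for all large $t$ and all $w$. If
$\mu(y,h+\cdot)$ is bounded below on the admissible set, then $x_t(w)$ is its
unique shortest minimizer. Otherwise $|x_t(w)|>\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Existence and finiteness in (1) follow from the finiteness of the set of problems.
Uniqueness follows from strict convexity in an apartment containing two
minimizers.

For (2), work in an apartment containing $x$ and $x_t(w')$. The problems for $w$
and $w'$ coincide in a neighborhood of $x$, since only the initial terms matter
there. A local minimum of a strictly convex function is its minimum.

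For (3), let $x=x_t(w)$ and $x'=x_{t'}(w)$. In a common apartment we have
$J_t(w,x')\ge J_t(w,x)+\frac12|x-x'|^2$, and similarly with the roles exchanged.
Adding these,
$$|x-x'|^2\le(t-t')\big(\mu(y,h+x')-\mu(y,h+x)\big)\ll|t-t'|\,|x-x'|.$$

For (4), consider one of the finitely many problems. If $\mu$ is unbounded below,
the minimizer of $J_t$ tends to infinity with $t$. If $\mu$ is bounded below,
then $\mu-\min\mu$ is at least a constant times the distance to the polyhedron
where the minimum is attained. So for $t$ large the minimizer of $J_t$ is the
shortest point of that polyhedron. Apply this to all apartments containing
$x_t(w)$. They cover $\cB$.
\end{proof}

Call $[x,z]$ {\bf $t$-optimal} if $x_t(z)=x$. By (2), each $w\in X(F)$ lies in
exactly one $t$-optimal cell.

Suppose that $h+x'$ is near $h+x$, with $x,x'$ in one apartment. Then $x'$ is
admissible for $w$ if and only if $x$ is admissible for $w$ and $x'$ is admissible
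for $\ini_xw$. In that case $\ini_{x'}w=\ini_{x'}\ini_xw$. Hence
\begin{equation}\label{refine}
[x',z']=\bigsqcup_z\,[x,z],
\end{equation}
where $z$ runs over the points of $X^x(F)$ which lie in $[x',z']$.

\begin{lemma}\label{wall}
Fix $t_0\ge0$. If $t$ is close enough to $t_0$, every $t$-optimal cell has a
decomposition \eqref{refine} into $t_0$-optimal cells.
\end{lemma}
\begin{proof}
By lemma \ref{opt}(1), only finitely many points of an apartment have the form
$x_{t_0}(w)$. Choose $\epsilon$ so that their mutual distances exceed $2\epsilon$,
and so that $h+x'$ is near $h+x$ whenever $x$ is one of them and
$|x-x'|\le\epsilon$. By lemma \ref{opt}(3), we may assume that $x_t(w)$ is within
$\epsilon$ of $x_{t_0}(w)$ for all $w$. If $[x',z']$ is $t$-optimal, the triangle
inequality shows that $x=x_{t_0}(w)$ is the same for all $w$ in it. Now apply
\eqref{refine} in an apartment containing $x$ and $x'$.
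\end{proof}

\subsection{The function attached to a cell}
For $c\in C(\A)$ put
$$\Theta_{x,z}(c)=\il_{V^S_{>0}(F)\bs V(\A)}\cF_{x,z}(vc)\psi_V^{-1}(v)\,dv,$$
and let $\Theta^+_{x,z}(c)$ be the integral of the absolute value. For
$\gamma\in C(F)$ we have $\Theta_{\gamma x,\gamma z}(\gamma c)=\Theta_{x,z}(c)$.
Also $\Theta_{x,z}$ is left invariant under $C^x_{>0}(F)$. Hence it depends only
on the cell. The same holds for $\Theta^+_{x,z}$.

\begin{lemma}\label{add}
In the situation of \eqref{refine} we have
$\Theta_{x',z'}(c)=\sum_z\Theta_{x,z}(c)$, provided that $\Theta^+_{x',z'}(c)$ and
$\sum_z\Theta^+_{x,z}(c)$ are finite.
\end{lemma}
\begin{proof}
Write $z'=(\xi',p')$, $S'=h+x'$ and $\lambda=x'-x$. By lemma \ref{expand},
$$\cF_{x',z'}=\sum_{(\eta,p)}\cF_{S,\eta}\Phi_{S,p},$$
where $\eta\in\xi'+(\fg^S_{-1}\cap\fg^\lambda_{>0})(F)$, and $p\in Y(F)$ satisfies
$\ini_Sp=p$ and $\ini_{S'}p=p'$. By lemma \ref{gauge} this converges absolutely
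and locally uniformly. We have
$$V^{S'}_{>0}=V'\ltimes V^S_{>0},\qquad V'=V^S_0\cap V^\lambda_{>0},$$
and $V^S_{\ge1}$ is normal in this group. In $\Theta_{x',z'}(c)$, integrate first
over $[V^S_{\ge1}]$. This removes the terms with $\eta\notin f+\fv^\perp$, and
leaves the others unchanged.

The isomorphism \eqref{slice} is equivariant for $C$, and for the action of $h$
combined with scaling. Take the fixed points of $S$ combined with scaling, and then the points
attracted to $\xi'$ by $\lambda$. We see that $V'(F)$ acts freely on the remaining
pairs $(\eta,p)$, and that those with $\eta\in\Sigma$ are a set of
representatives. These are exactly the points $z$ in \eqref{refine}. For
$\gamma\in V'(F)$ we have
$$\cF_{S,\gamma\eta}\Phi_{S,\gamma p}(g)=\cF_{S,\eta}\Phi_{S,p}(\gamma^{-1}g).$$
Combining the sum over $V'(F)$ with the integral over $V^{S'}_{>0}(F)\bs V(\A)$
gives the result.
\end{proof}

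\subsection{Convergence}
The first lemma controls the noncompact part of the integration over $V$. Put
$V^-=V^S_0V^S_{<0}$, so that $V=V^S_{>0}V^-$ with unique factorization.

\begin{lemma}\label{proper}
Each $v\in V^-(\A)$ can be written as $umk$, with $u\in G^S_{>0}(\A)$,
$m\in G^S_0(\A)$ and $k$ in a fixed compact set, in such a way that
$$\|v\|\,\|\eta\|\prec\|m^{-1}\eta\|\qquad\text{for all }\eta\in(\Sigma\cap\fg^S_{-1})(\A).$$
\end{lemma}
\begin{proof}
Write $v=v_0v_-$ with $v_0\in V^S_0(\A)$ and $v_-\in V^S_{<0}(\A)$. For small
$\epsilon>0$ let $Q=G^{S+\epsilon h}_{\ge0}$, with unipotent radical $U_Q$ and
Levi part $G^S_0\cap G^h_0$. Take an Iwasawa decomposition $v_-=m_1u_1k$ for $Q$,
with $u_1\in U_Q(\A)$. Let $m_2$ be the projection of $m_1u_1$ to $G^S_0(\A)$, and
put $m=v_0m_2$. The component of $m^{-1}\eta$ in $\fg^h_{-1}$ is $m_1^{-1}f$.

Let $\Lambda$ span $\bigwedge^{\rm top}\fg^h_{>0}$. The stabilizer of its line is
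$G^h_{\ge0}$, which acts on it by a character $\chi$. For $\zeta\in\fg^h_{-1}$ put
$$\Delta(\zeta)=\prod_{j>0}\det\big((\ad\zeta)^{2j}:\fg^h_j\to\fg^h_{-j}\big).$$
Then $\Delta(f)\in F^\times$ and $\Delta(m_1^{-1}f)=\chi(m_1)^2\Delta(f)$. Hence
\begin{equation}\label{chi}
|\chi(m_1)|\prec\|m_1^{-1}f\|\prec\|m^{-1}\eta\| .
\end{equation}

Since $v_-$ fixes $\Lambda$, we have $u_1^{-1}\Lambda=\chi(m_1)k\Lambda$. In a basis
of weight vectors, the $\Lambda$-coordinate of $u_1^{-1}\Lambda$ is $1$ at every
place. Therefore
$$\|u_1^{-1}\Lambda\|=|u_1^{-1}\Lambda|\ll|\chi(m_1)| .$$
Write $u_1^{-1}=u_2u_3$ with $u_2\in(U_Q)^h_{<0}(\A)$ and $u_3\in(U_Q)^h_{\ge0}(\A)$.
The map $u_2\mapsto u_2\Lambda=u_1^{-1}\Lambda$ is a closed embedding, so
$\|u_2\|\prec|\chi(m_1)|$. Now
$$u_2^{-1}k=(u_3m_1^{-1})v_-,\qquad u_3m_1^{-1}\in Q^h_{\ge0}(\A).$$
Multiplication maps $Q^h_{\ge0}\times(G^h_{>0})^S_{<0}$ isomorphically onto the
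closed subgroup $Q^h_0G^h_{>0}$. Hence $\|v_-\|\prec\|u_2\|$, and \eqref{chi} gives
$\|v_-\|\prec\|m^{-1}\eta\|$.

Finally $\|m_2\|\prec\|v_-\|$, and \eqref{slice} gives
$\|v_0\|\,\|\eta\|\prec\|v_0^{-1}\eta\|=\|m_2m^{-1}\eta\|\prec\|m^{-1}\eta\|$.
\end{proof}

\begin{prop}\label{conv}
For $\re(s)$ large, independently of $t$, the sum of the functions
$\Theta^+_{x,z}$ over all $t$-optimal cells is integrable on $[C]$.
\end{prop}
\begin{proof}
Fix a maximal split torus $A$ of $C$, with apartment $\fa$. By lemma \ref{opt}(1)
it suffices to fix $x\in\fa$ and to show that
\begin{equation}\label{goal}
\il_{C^x_{\ge0}(F)\bs C(\A)}\sum_z\Theta^+_{x,z}(c)\,dc<\infty,
\end{equation}
where $z=(\xi,p)$ runs over the points of $X^x(F)$ with $x_t(z)=x$. Only finitely
many subgroups $G^S_{>0}$, $G^S_{\ge1}$, etc., occur as $x$ varies in $\fa$. So
the constants $b,b',\kappa,\epsilon$ below can be taken independent of $x$ and $t$.
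They are also independent of $s$ and $n$. The constant $b$ may change from line to line.

{\it Step 1: an inequality on $\fa$.} For $\lambda\in\fa$, let $\nu(\xi,\lambda)$ be the
maximum of $0$ and the numbers $-\beta(\lambda)$, where $\beta$ is a weight of $A$
occurring in $\xi$. Let $d(\lambda)\ge0$ be the maximum of $\beta(\lambda)$ over the weights
of $A$ on the $G^S_{>0}$-invariants in $\bigwedge\fg_1$. We claim that there are
$\kappa,\epsilon>0$ with
\begin{equation}\label{ineq}
\mu(p,\lambda)+\kappa\big(\nu(\xi,\lambda)+d(\lambda)\big)\ge\epsilon|\lambda| .
\end{equation}
These functions are continuous and homogeneous, and only finitely many of them
occur. By compactness of the unit sphere, it suffices to show that
$\mu(p,\lambda)>0$ when $\lambda\ne0$ and $\nu(\xi,\lambda)=d(\lambda)=0$.

Let $S'=S+r\lambda$ with $r>0$ small. The spaces $(\fg_1)^{S'}_{\ge j}$ are stable
under $G^S_{>0}$. Since $d(\lambda)=0$, the trace of $\lambda$ on each of them is at most
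$0$, and its trace on $\fg_1$ is $0$. Summation by parts shows that the trace of
$\ad\lambda\ad S'$ on $\fg_1$ is at most $0$. This trace is
$(x,\lambda)+r|\lambda|^2$, so $(x,\lambda)<0$. On the other hand, $\nu(\xi,\lambda)=0$ means
that $x+r\lambda$ is admissible for $z$. Optimality gives
$(x,\lambda)+t\mu(p,\lambda)\ge0$. Hence $\mu(p,\lambda)>0$, as required.

{\it Step 2: a bound for $\phi_y$.} Let $\Lambda\in\bigwedge\fg_1(F)$ be nonzero. For
$\gamma\in G_1(F)$ we have $1\le|\gamma\Lambda|\ll\|\Ad(\gamma g_1)\|^b|g_1^{-1}\Lambda|$.
The rapid decay of cusp forms \cite[I.2.12]{MW} therefore shows that each
derivative of $\varphi$ is $O(|g_1^{-1}\Lambda|^n)$, for every $n\ge0$.

The variety $Y$ is covered by finitely many rational translates of the big cell.
Each is the complement of a hyperplane section, and $G\to Y$ has a section over
it. Hence each $y\in Y(F)$ can be written as $\gamma^{-1}P$ with
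$\|\gamma\|\prec|\tilde y|$. Also $|\tilde y|\ll\|g\|^b|g^{-1}\tilde y|$. Fix $b'$ so
large that $|\tilde y|^{-b'}$ is summable over $Y(F)$, that $\|\xi\|^{-b'}$ is summable
over $\fg(F)$, and that $\|v\|^{-b'}$ is integrable over $V^-(\A)$. By the uniform
moderate growth of $\phi$, for every $D\in U(\fg_\infty)$ and $n\ge0$ we obtain
\begin{equation}\label{section}
|D\phi_y(g)|\ll\|g\|^b\,|\tilde y|^{-b'}\,|g^{-1}\tilde y|^{-s_1}\,|g^{-1}\Lambda|^n,
\end{equation}
where $s_1$ is $\re(s)$ minus a constant. We assume $s_1>0$.

{\it Step 3.} For $\lambda\in\fa$ let $a=a_\lambda$ be the positive archimedean element of
$A(\A)$ with $|\beta(a)|=e^{\beta(\lambda)}$ for all $\beta$. By the Iwasawa decomposition
and reduction theory for $C^x_0$, we may bound \eqref{goal} by integrating over
$c=uak$, with $u\in C^x_{>0}(\A)$ and $k\in C(\A)$ in compact sets. The element $ua$
normalizes $V$ and $V^S_{>0}$. So we may write the variable in $\Theta^+_{x,z}$ as
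$v_+(ua)v(ua)^{-1}$, with $v_+\in[V^S_{>0}]$ and $v\in V^-(\A)$. All Jacobians are
$O(e^{b|\lambda|})$. Thus we must estimate $\cF_{x,z}$ at points
\begin{equation}\label{points}
g=u'avk,\qquad u'\text{ in a compact subset of }G^S_{>0}(\A).
\end{equation}

Apply lemma \ref{gauge}, and lemma \ref{proper} with $\eta=a^{-1}\xi$. For every $n'$,
$$|\cF_{x,z}(g)|\ll\big(\|v\|\,\|a^{-1}\xi\|\big)^{-n'}\sum_{\ini_Sy=p}\ \sup_{i,\,u''}|D_i\phi_y(u''avk)|,$$
where $u''$ again runs over a compact subset of $G^S_{>0}(\A)$. The group
$G^S_{>0}(\A)$ does not change the lowest component of $\tilde y$. By the product
formula, at points of the form \eqref{points} we have
$$|g^{-1}\tilde y|\gg\|v\|^{-b}e^{\mu(p,\lambda)},\qquad
|g^{-1}\Lambda|\ll\|v\|^be^{-d(\lambda)},\qquad \|a^{-1}\xi\|\gg e^{\nu(\xi,\lambda)},$$
where $\Lambda$ is a suitable member of a fixed basis of $G^S_{>0}$-invariant weight
vectors. Also $\|a^{-1}\xi\|\gg e^{-b|\lambda|}\|\xi\|$. Use \eqref{section} with
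$n=\kappa s_1$, and then take $n'$ large. By \eqref{ineq},
$$|\cF_{x,z}(g)|\ll e^{(b-\epsilon s_1)|\lambda|}\,\|v\|^{-b'}\|\xi\|^{-b'}\sum_{\ini_Sy=p}|\tilde y|^{-b'} .$$
For $s_1$ large, this bound times the Jacobian is summable in $(\xi,p)$ and integrable in $(\lambda,v)$.
\end{proof}

\subsection{Proof of theorem \ref{main}}
Let $\Theta_t\in L^1([C])$ be the sum of the $\Theta_{x,z}$ over all $t$-optimal
cells. By lemmas \ref{wall} and \ref{add} and proposition \ref{conv}, $\Theta_t$ is
locally constant in $t$, hence constant. The $0$-optimal cells are the cells
$[0,(f,p)]$ with $p$ fixed by $h$. Since $G^h_{\ge1}\subset V=V^h_{>0}$, we get
$$\Theta_0(c)=\il_{[V]}\Phi(vc)\psi_V^{-1}(v)\,dv .$$
Thus $I=\int_{[C]}\Theta_t$ for every $t$.

Next we use cuspidality. Choose simple relative roots of $G_1$ for which $S$ is
dominant. If $\alpha(S)>1$ for one of them, then $G^S_{>1}$ contains the unipotent
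radical of a proper parabolic subgroup of $G_1$, and $\cF_{x,z}=0$. Otherwise the
trace of $(\ad S)^2$ on $\fg_1$, which is at least $|x|^2$, is bounded. Hence there
is $\rho$ such that $\Theta_{x,z}=0$ for $|x|>\rho$. By lemma \ref{opt}(4), for $t$
large $\Theta_t$ is the sum over the cells $[x,z]$ in which $z$ is terminal and $x$
is attached to $z$. Such a cell is determined by $z$, and determines $z$ up to
$C^x_{>0}(F)$. Its stabilizer is $C_z(F)C^x_{>0}(F)$. This gives \eqref{unfolded},
with the sum over all terminal points of $X(F)$.

We show that the term of $z=(\xi,p)$ vanishes unless $z\in\cZ$. First, $\xi$ is
nilpotent because it is homogeneous of degree $-1$. Second, the integrand in
$\Theta_{x,z}$ is left invariant under $V^S_{>0}(F)V^S_{\ge1}(\A)$, and this group is
normalized by $C^x_{\ge1}(\A)$. Hence $\Theta_{x,z}(uc)=\psi_\xi(u)\Theta_{x,z}(c)$ for
$u\in C^x_{\ge1}(\A)$, and the term vanishes unless $\xi\perp\fc$. Third, put
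$U=G^S_{\ge1}$, and write $P_p=M_pN_p$ with $S$ in $M_p$. The points $y$ with
$\ini_Sy=p$ form one orbit of $G^S_{>0}(F)$, which normalizes $U$ and $\psi_\xi$. So
$\cF_{x,z}$ is a sum of left translates of the function
\begin{equation}\label{jacquet}
\il_{(U\cap P_p)(\A)\bs U(\A)}\phi^\xi_p(ug)\psi_\xi^{-1}(u)\,du,\quad\text{where}\quad
\phi^\xi_p(g)=\il_{[U\cap P_p]}\phi_p(ug)\psi_\xi^{-1}(u)\,du .
\end{equation}
The integral over $[U\cap N_p]$ vanishes unless $\xi\in\fm_p+\fn_p$. By lemma
\ref{support}, applied to $M_2$, the integral over $[U\cap M_p]$ then vanishes
unless the Levi component of $\xi_2$ lies in the conjugate of $\overline\O_\tau$.
Thus $z\in\cZ$.

Finally, suppose that $(\xi,p)\in X(F)$ is not semistable. Kempf's theorem
\cite[Theorem 4.2]{Ke} says that if the orbit closure of a rational point of an affine $C$-variety meets
a closed invariant $F$-subvariety, then some cocharacter defined over $F$ takes the
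point to a limit in that subvariety. Apply it to $(\xi,\tilde p)\in\fg\oplus\cR$ and
to $\fg\oplus0$. We get $\lambda$, defined over $F$, with $\xi\in\fg^\lambda_{\ge0}$ and
$\mu(p,\lambda)<0$. Then $r\lambda$ is admissible for all $r\ge0$, and
$\mu(p,h+r\lambda)\to-\infty$. So the point is not terminal. \qed

\section{\bf The Dimension Equation}\label{s:dim}

Let $\mathcal N_1$ be the nilpotent cone of $\fg_1$, and put
$$\delta=\tfrac12\dim\mathcal N_1+\tfrac12\dim\O_\tau+\dim N-\dim C-\dim V .$$
For generic $\pi$, the dimension equation \eqref{intro2} is the equation $\delta=0$. A
point $(\xi,gP)\in\cZ$ determines an $M$-orbit $\O\subset\mathcal N_1\times\overline\O_\tau$
by the condition $g^{-1}\xi\in\O+\fn$. Call the point {\bf nondegenerate} if $\O$ is the
open orbit. This is an open condition on $\cZ$, and it implies that $\xi_1$ is regular.

The group $\Gm$ acts on $X$ by $a\cdot(\xi,y)=(a^2\Ad(a^{2h})\xi,\,a^{2h}y)$. This action
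commutes with $C$, preserves $\cM$ and $\cZ$, and contracts $\Sigma$ to $f$. If $f$ is
even, it factors through $a\mapsto a^2$, and we always use the resulting action
$(a\Ad(a^h)\xi,\,a^hy)$.

\begin{lemma}\label{sympl}
Suppose that $z\in\cZ$ has finite stabilizer. Then $\delta\ge0$, and if $\delta=0$ then $z$
is nondegenerate. If $z$ is nondegenerate, then $\cZ$ is smooth at $z$, and
$T_z\cZ/\fc z$ is a symplectic space of dimension $2\delta$.
\end{lemma}
\begin{proof}
Let $\O$ be the orbit determined by $z$. The variety
$\widetilde\O=G\times^P(\O+\fn)$ is the Hamiltonian reduction of $T^*G\times\O$ by $P$.
It is symplectic of dimension $\dim\O+2\dim N$, its moment map is $\xi$, and scaling
$\xi$ by $a$ multiplies the form by $a$. The element $f$ defines a character of
$\fc+\fv$, trivial on $\fc$. By \eqref{slice}, the fibre of the moment map of $CV$ over
this character is $V\times(\cZ\cap\widetilde\O)$, and the stabilizer of $z$ in $CV$ is
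$C_z$. As $C_z$ is finite, the moment map is a submersion at $z$. Hence
$\cZ\cap\widetilde\O$ is smooth at $z$, and its tangent space modulo $\fc z$ is symplectic
of dimension $\dim\widetilde\O-2\dim CV$. This number is at most $2\delta$, with
equality exactly when $\O$ is the open orbit.
\end{proof}

In particular, if $\delta<0$ and all semistable points of $\cZ$ are stable, then $I=0$.

\begin{theorem}\label{suff}
Suppose that $\delta=0$, that $\cM$ is irreducible, and that $z=(\xi,p)\in\cZ(F)$ is stable.
\begin{enumerate}
\item The point $z$ is nondegenerate, and every semistable point of $\cZ$ lies in $Cz$.
\item Suppose also that $f$ is even and that $C_z$ is trivial. Then $z\in X^x$ for an
integral cocharacter $x$. With $U=G^S_{>0}$ and $\re(s)$ large, $I$ is equal to
\begin{equation}\label{whit}
\il_{C^x_{>0}(\A)\bs C(\A)}\ \il_{V^S_{>0}(\A)\bs V(\A)}
\Big(\il_{(U\cap P_p)(\A)\bs U(\A)}\phi^\xi_p(uvc)\psi_\xi^{-1}(u)\,du\Big)\psi_V^{-1}(v)\,dv\,dc .
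\end{equation}
The function $\phi^\xi_p$ is the product of a Whittaker coefficient of $\varphi$ and a
section with values in a Fourier coefficient of $\tau$ whose character lies in $\O_\tau$.
\end{enumerate}
\end{theorem}

Thus $I$ is Eulerian whenever this coefficient of $\tau$ is factorizable. This holds, for example,
if $\tau$ is a character, or if $\tau$ is irreducible and $\O_\tau$ is regular.

\begin{proof}
By lemma \ref{sympl}, $z$ is nondegenerate and $Cz$ is open in $\cZ$. Let $\fY$ be the
good quotient of the semistable locus of $\cM$, and let $\fX\subset\fY$ be that of
$\cZ$. Since $z$ is stable, the fibre over its image $[z]$ is $Cz$. So $[z]$ is an
isolated point of $\fX$.

The variety $\fY$ is irreducible and projective over $\Sigma/\!/C$. Its ring $B$ of
regular functions is a graded domain which is finite over the positively graded
ring $\Fb[\Sigma]^C$. Hence $B$ has no elements of negative degree, and $B_0=\Fb$. So $\Gm$
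contracts $\operatorname{Spec}B$ to a point $o$. By Stein factorization, the projective map
$\fY\to\operatorname{Spec}B$ has connected fibres. Let $\fY_o$ be the fibre over $o$. Every
point of $\fY$ has a limit under $\Gm$, and this limit lies in $\fY_o$.

Now $\fX$ is the common zero set of the nonconstant homogeneous invariant polynomials
in $\xi_1$. These have positive degree in $B$, so $\fY_o\subset\fX$. The isolated point
$[z]$ is fixed by $\Gm$, so it lies in $\fY_o$. By connectedness $\fY_o=\{[z]\}$. Every
point of $\fX$ has the isolated point $[z]$ as its limit, so $\fX=\{[z]\}$. This proves (1).

For (2), the orbit $Cz\cong C$ is preserved by $\Gm$. Hence $a\cdot z=x(a)^{-1}z$ for a
unique integral cocharacter $x$, which is defined over $F$. This says that $z\in X^x$.
Since $z$ is stable, $x$ is a strict local minimum of $\mu(p,h+\cdot)$ on the admissible
set in every apartment containing it. By convexity $z$ is terminal. Since
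$(Cz)(F)=C(F)z$, the sum \eqref{unfolded} has exactly one term.

The weights of $S$ on $\fg$ are integers, so $U=G^S_{\ge1}$. Hence $\cF_{x,z}$ is the
function \eqref{jacquet}, and the integrations over $[C^x_{>0}]$ and $[V^S_{>0}]$ are
trivial. This gives \eqref{whit}. As $\xi_1$ is regular nilpotent and has degree $-1$, the
grading of $\fg_1$ is principal. Therefore $U\cap G_1$ is a maximal unipotent subgroup
of $G_1$, and $\psi_\xi$ is generic on it.
\end{proof}

For example, let $G=G_1=GL_{n+1}\times GL_n$, $C=GL_n$, $f=0$, and let $\omega$ restrict to $\det$ on $C$. Then
$\cM\cong\mathfrak{gl}_{n+1}$. A matrix is stable when the first $n$ entries of its last
row form a cyclic covector for its upper left $n\times n$ block. The lower triangular Jordan block is
such a matrix, and \eqref{whit} is the unfolding of Jacquet, Piatetski-Shapiro and Shalika.

We now prove that the dimension equation is necessary.

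\begin{theorem}\label{nec}
Let $f$ be even. Suppose that the terminal points of $\cZ$ over $\Fb$ form a finite
nonzero number of $C$-orbits, and that they are nondegenerate with trivial
stabilizer. Then they are stable, and $\delta=0$.
\end{theorem}
\begin{proof}
We work over $\Fb$. Let $\cZ^{ss}$ be the semistable locus, and let $w=(\xi,y)\in\cZ^{ss}$.
The function $\mu(y,h+\cdot)$ is bounded below on the admissible set. Otherwise, by the
finiteness in section \ref{ss:opt}, it would decrease linearly along a ray in some
apartment, and the direction of that ray would contradict semistability. By lemma
\ref{opt}(2) and (4), $x=x_t(w)$ is constant for large $t$, and $\ini_xw$ is terminal.
This point lies in the closure of $(C\times\Gm)w$.

Nondegeneracy and finiteness of the stabilizer are open conditions. Hence they hold
on all of $\cZ^{ss}$. All orbits in $\cZ^{ss}$ have the same dimension, so they are closed in it, and all
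its points are stable. By lemma \ref{sympl}, $\cZ^{ss}$ is smooth of dimension
$\dim C+2\delta$.

Let $z\in X^x$ be terminal. The subtorus of $\Gm\times C$ generated by $(1,x)$ fixes $z$.
As $C_z$ is trivial, it maps isomorphically to $\Gm$. So $x$ is integral. Let
$\mathcal A_z\subset\cZ^{ss}$ be the set of points attracted to $z$ by this copy of $\Gm$. It is
stable under $C^x_{>0}$, and its dimension is that of the positive weight space
$(T_z\cZ)_{>0}$. Finitely many sets $C\mathcal A_z$ cover $\cZ^{ss}$. Hence for some $z$,
$$\dim C+2\delta=\dim C\mathcal A_z\le\dim C+\dim(T_z\cZ)_{>0}-\dim\fc^x_{>0}.$$
This means that all weights on the $2\delta$-dimensional space $T_z\cZ/\fc z$ are positive.
They are integers, and the symplectic form pairs the weight $j$ with the weight
$1-j$. Therefore $\delta=0$.
\end{proof}

\section{\bf Integrals with theta functions}\label{s:theta}

Sections \ref{s:four} to \ref{s:unf} remain valid when $G(\A)$ is replaced by a finite
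central extension which splits over $G(F)$, provided the integrand descends to
$C(\A)$. Indeed, unipotent subgroups lift canonically \cite[Appendix I]{MW}, and our
estimates involve only absolute values.

This covers the integrals attached in \cite{GH} to an orbit of $H$ which is not even. There
$W=\fh^h_{1/2}$ is symplectic, of dimension $2n$ say, and one integrates over
$[H^h_{>0}]$ against a theta function of the Heisenberg group of $W$. Such a theta function is a
Fourier coefficient, attached to the minimal orbit, of a theta function on the double
cover of $Sp_{2n+2}$. So we take $G_2=H\times Sp_{2n+2}$, tensor $\tau$ with the theta
representation, and add to $f$ a minimal nilpotent element of $\mathfrak{sp}_{2n+2}$. Then
$\fg^h_{1/2}$ is the sum of two copies of $W$ with opposite forms, and we take $\fl$ to be the
diagonal. The integral becomes \eqref{int}, so theorem \ref{main} applies to it. The
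equation $\delta=0$ is again the dimension equation of \cite{GH}.

\section{\bf Examples in the exceptional groups}\label{s:ex}

We return to \eqref{intro1}, with $f$ even, $H$ split and simple, and $C$ split and adjoint. In
this section $P=MN$ denotes the parabolic subgroup of $H$, and $\O_\tau\subset\fm$.

\subsection{Checking the hypotheses}
Fix a split maximal torus $T$ of $C$ and a Borel subgroup $TN_C$. Let $x$ be half the
sum of the positive coroots, and $S=h+x$.

\begin{lemma}\label{crit}
Suppose that $P$ contains $T$ and $h$, and that
\begin{enumerate}
\item[(a)] there is a rational $\xi_2\in\fh^S_{-1}\cap(f+\fv^\perp)\cap(\overline\O_\tau+\fn)$ which pairs
nontrivially with every simple root space of $\fc$;
\item[(b)] $\omega|_T$ is a combination of the simple roots of $C$ with strictly positive coefficients.
\end{enumerate}
Then $\cZ(F)$ contains a stable point with trivial stabilizer. If $\delta=0$ and $\cM$ is
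irreducible, then $I$ equals \eqref{whit}, with $p$ the base point and
$\xi=(\xi_1,\xi_2)$ orthogonal to the diagonal $\fc$.
\end{lemma}
\begin{proof}
By (a), $\xi_1$ is a regular nilpotent element of $\fc^x_{-1}$. By \eqref{slice} there is a
unique $v\in V(F)$ with $v\xi\in\Sigma$, and by uniqueness $v\in V^S_0$. Then $z=(v\xi,vp)$ lies in
$\cZ(F)\cap X^x$.

Suppose that $\lambda\ne0$ violates the stability of $z$. Changing $\lambda$ within its class in the
building over $\Fb$, we may assume that $\lambda'=u\lambda u^{-1}$ lies in $T$ for some $u\in N_C$. Then $\lambda'$
violates the stability of $uz$. It also violates the stability of $z=\ini_x(uz)$, because every
weight of $T$ occurring in $z$ occurs in $uz$. Since $\xi_1\in\fc^{\lambda'}_{\ge0}$, the cocharacter $\lambda'$ is
antidominant. The vector $vr_0$ is $r_0$ plus terms of higher $h$-degree, so
$\mu(vp,\lambda')\ge-\omega(\lambda')>0$ by (b). This is a contradiction, and $z$ is stable.

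The finite group $C_z$ lies in the centralizer of $\xi_1$, which is unipotent. So it is trivial.
Replacing $z$ by $(\xi,p)$ in \eqref{whit} amounts to a change of variable in the integral over $V$.
\end{proof}

\begin{lemma}\label{irr}
Suppose that $\O_\tau$ is the Richardson orbit of a parabolic subgroup of $M$, and that the simple roots of its Levi
part are pairwise orthogonal short roots of $H$. (If $H$ is simply laced, all roots are
short.) Then $\cM$ is irreducible or empty.
\end{lemma}
\begin{proof}
Let $P'\subset P$ be the corresponding parabolic subgroup of $H$, and let $\cM'$ be the preimage
of the Slodowy slice under the moment map $T^*(H/P')\to\fh$. Then $\cM'$ maps onto $\cM$. It is
smooth, because the slice is transverse to all adjoint orbits. Broer \cite{B} proved that for such $P'$
the moment map is birational onto its image, and that the image is normal; see also
\cite[\S1.3]{JS}. By Zariski's main theorem, the fibre over $f$ is connected. Every point of $\cM'$ has
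a limit in this fibre under $\Gm$. So $\cM'$ is connected, hence irreducible or empty.
\end{proof}

\subsection{$\bf H=F_4$}
We use the notation of \cite[\S7]{GH}. Let $X_\alpha$ denote a root vector, and write roots as
$\sum n_i\alpha_i$. Take $f=X_{-1111}+X_{-0121}$, so that $C=G_2$. The torus $T$ is generated by
$\alpha_1^\vee+\alpha_3^\vee$ and $\alpha_2^\vee$, and $S$ takes the values $1,1,1,-2$ on the simple roots. Let $P$ be
defined by $n_3-n_1-2n_4\ge0$. Its Levi part has positive roots $0100$ and $1110,0121,1231$. Take
$$\xi_2=f+X_{-1000}+X_{-0100}.$$
This lies in $\fm+\fn$, and its Levi component $X_{-0100}+X_{-0121}$ has type $(2|21)$. The
restriction $\omega|_T$ is a positive multiple of the fundamental weight dual to $\alpha_1^\vee+\alpha_3^\vee$. With $\O_\tau=(2|21)$ we have
$\delta=6+3+20-14-15=0$. Lemmas \ref{crit} and \ref{irr} now show that the integral is a Whittaker
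integral, as was found in \cite[\S7.2.1]{GH} by direct computation.

\subsection{$\bf H=E_7$ and $\bf H=E_8$}
Let $H$ be simply connected, with the Bourbaki numbering of the simple roots. Put $k=3$ for
$E_7$ and $k=4$ for $E_8$. Omitting final zeros, put
$$\beta_1=111100,\qquad\beta_2=101110,\qquad\beta_3=010111,\qquad\beta_4=001111 .$$
The roots $\beta_1,\beta_4,\alpha_7,\beta_3,\beta_2$, in this order, form a base of type $A_5$. In $E_8$, adding
$\alpha_8$ gives a base of type $E_6$. Let $f$ be the sum of the vectors $X_{-\beta}$ over this base. The
orthogonal complement of the base is spanned by $\alpha_2^\vee+\alpha_3^\vee+\alpha_5^\vee$ and $\alpha_4^\vee$. It follows that
$h$ is $0$ on $\alpha_2,\dots,\alpha_5$ and $1$ on the other simple roots. The orbit of $f$ is $(A_5)''$ in $E_7$ and
$E_6$ in $E_8$, and in both cases $C=G_2$ by \cite[\S13.1]{C}.

The two cocharacters above generate $T$. The roots $\alpha_2,\alpha_3,\alpha_5$ restrict to the short simple root
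$\gamma_1$ of $C$, and $\alpha_4$ restricts to the long simple root $\gamma_2$. Since
$\gamma_1^\vee=\alpha_2^\vee+\alpha_3^\vee+\alpha_5^\vee$, a root vector for $\gamma_1$ involves each of $X_{\alpha_2},X_{\alpha_3},X_{\alpha_5}$. The
cocharacter $S$ is $-2$ on $\alpha_1$ and $\alpha_6$, and $1$ on the other simple roots.

Let $P=MN$ be the parabolic subgroup defined by $\ell\ge0$, where $\ell$ is given in the table. We take for $\omega$ the weight with $\omega(\alpha^\vee)=\ell(\alpha)$.
\begin{center}
\begin{tabular}{|l|l|l|l|l|l|}\hline
$H$&$\ell$&$M$&simple roots of $M$&$\dim N$&$\dim V$\\ \hline
$E_7$&$n_3-2n_1-n_6$&$A_5+A_1$&$\alpha_5,\alpha_4,\alpha_2,\beta_4,\alpha_7;\ 1122100$&47&51\\ \hline
$E_8$&$n_2-n_1-n_6$&$A_7$&$\beta_1,\alpha_5,\alpha_4,\alpha_3,\beta_3,\alpha_7,\alpha_8$&92&108\\ \hline
\end{tabular}
\end{center}
The listed roots satisfy $\ell=0$ and form a base of the stated type, in the order shown. A larger
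proper Levi subgroup of the same semisimple rank would have type $E_6$ or $E_7$ respectively. This is excluded, since $\ell$
takes the value $1$ on a simple root and $-3$ on the highest root.

The standard representation of $SL_{2k}\subset M$ extends to a homomorphism $M\to GL_{2k}$. Let $\sigma$ be a
cuspidal representation of $GL_k(\A)$, and let $\tau$ be the pullback to $M$ of the Speh representation of
$GL_{2k}(\A)$ formed from two copies of $\sigma$. We use two known facts; see \cite{G1} and \cite{JL}. First,
this Speh representation has no Fourier coefficient attached to an orbit outside the closure of $(k^2)$.
So we take $\O_\tau=(k^2)$, with the zero orbit on the factor $A_1$. Second, its constant term along the
parabolic subgroup of type $(k,k)$ embeds it in a representation induced from twists of $\sigma\otimes\sigma$, as the image of a
product of local intertwining operators. Consequently its semi-Whittaker coefficient, whose character is
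trivial exactly on the middle simple root, is nonzero and factorizable.

Write $\phi^W_s$ for the result of applying this coefficient to the section which defines
$E_\tau(\cdot,s)$, and $W_\varphi$ for the Whittaker coefficient of $\varphi$.

\begin{theorem}\label{new}
Let $\pi$ be an irreducible generic cuspidal representation of $G_2(\A)$, and let $\sigma$ be an irreducible cuspidal representation of
$GL_k(\A)$, where $k=3$ or $4$. For $\re(s)$ large, integral \eqref{intro1} is equal to
\begin{equation}\label{e8}
\il_{N_C(\A)\bs G_2(\A)}W_\varphi(c)\il_{(V\cap P)(\A)\bs V(\A)}\phi^W_s(vc)\psi_V^{-1}(v)\,dv\,dc .
\end{equation}
It is Eulerian, and it is nonzero for some choice of data.
\end{theorem}
\begin{proof}
The dimension equation reads $6+12+47=14+51$ in $E_7$, and $6+24+92=14+108$ in $E_8$. The orbit
$(k^2)$ is the Richardson orbit for the Levi subgroup $GL_2^k$. So lemma \ref{irr} applies, in both cases with a
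Levi subgroup of type $4A_1$. Put
$$\xi_2=f+X_{-\alpha_4}+X_{-\alpha_5}\in\fh^S_{-1}\cap(f+\fv^\perp).$$
It pairs nontrivially with both simple root spaces of $\fc$. The values of $\ell$ on $\beta_1,\dots,\beta_4$ are
$-1,-1,-1,0$ in $E_7$ and $0,-1,0,-1$ in $E_8$, and $\ell$ vanishes on $\alpha_4,\alpha_5,\alpha_7,\alpha_8$. Hence
$\xi_2\in\fm+\fn$. Its Levi component involves all simple roots of $SL_{2k}$ except the middle one, so it lies in
$\O_\tau$. Finally $\omega(\gamma_1^\vee)=1$ and $\omega(\gamma_2^\vee)=0$, so $\omega|_T=2\gamma_1+\gamma_2$. By lemma \ref{crit}, the
integral equals \eqref{whit}.

The cocharacter $S$ is positive on the simple roots of $M$. Hence $\phi_p^\xi=W_\varphi\,\phi^W_s$. One checks on
the list of roots that $\ell\le0$ on all roots of $V$. Also $\ell\ge0$ on the positive roots spanned by
$\alpha_2,\dots,\alpha_5$. It follows that $V\cap P\subset U$, and that every root of $U$ which is not in $P$ lies in $V$.
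So the two inner integrals in \eqref{whit} combine to give \eqref{e8}. This is Eulerian because $W_\varphi$
and $\phi^W_s$ are factorizable.

For the nonvanishing, fix $s$ with large real part, and factorizable data with $W_\varphi(1)\phi^W_s(1)\ne0$. By
absolute convergence, the product of the local factors outside some finite set of places is nonzero. So it
suffices to show that no local integral vanishes for all data. Suppose that one does, and work at that place.

The group $Q=C\cap P$ is the maximal parabolic subgroup of $G_2$ whose Levi part $L$ has roots $\pm\gamma_2$,
and $CV\cap P=Q(V\cap P)$. The $CV$-orbit of the base point of $P\bs H$ is locally closed. So we may multiply the
section by smooth functions on $P\bs H$ whose restrictions to this orbit concentrate at the base point. In the limit we get
$$\il_{(N_C\cap L)\bs L}W(q)\phi^W_s(q)\chi(q)\,dq=0$$
for all local Whittaker functions $W$, where $\chi$ is a fixed modulus character. This integral, and the one
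below, converge locally uniformly under right translation of the data, by lemma \ref{gauge} and the
formula for $\omega|_T$.

Identify $L$ with $GL_2$ through its action on the abelianization of the unipotent radical of $Q$. Translating
$W$ by this radical multiplies the integrand by an arbitrary additive character of the bottom row of $q$. By Fourier
inversion, the integral of $W\phi^W_s$ against a modulus character over the torus $\ker\gamma_1$ is zero for all $W$.
Translating $W$ by the root subgroup of $\gamma_2$ multiplies this new integrand by an arbitrary additive character of
$\gamma_2(q)$. A second inversion gives $W(1)\phi^W_s(1)=0$, which is a contradiction.
\end{proof}

We expect the unramified factors of \eqref{e8} to involve the tensor product $L$-functions of $G_2\times GL_k$, of
degrees $21$ and $28$. We have not proved this.

\end{document}
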